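\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{Infinite divisibility of logarithmic derivatives of\\
characteristic polynomials from the circular ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The joint moments of the characteristic polynomial of a circular
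$\beta$-ensemble and its derivative are governed by the trace of the
Hua--Pickrell ensemble. We prove that this trace is infinitely divisible,
and indeed an extended generalised gamma convolution, for all values of the
parameters, both at finite matrix size and in the limit. For matrices of size
one this is the theorem of Grosswald and Halgreen on Student's distribution.
The corresponding result is proved for the Wigner time delay.
\end{abstract}

\section{Introduction}

Characteristic polynomials of random unitary matrices are the standard model
for the Riemann zeta function on the critical line. Since the thesis of
Hughes \cite{hughes}, much work has gone into the joint moments of such a
polynomial and its derivative. All of these are moments of one family of
probability distributions, and it is the distributions themselves that we
study here.

For $\beta>0$, the circular $\beta$-ensemble is the probability measure on
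$(0,2\pi)^N$ with density proportional to
$\prod_{j<k}|\rme^{\rmi\theta_j}-\rme^{\rmi\theta_k}|^\beta$. When $\beta=2$
it describes the eigenvalues of a Haar unitary matrix. Up to a factor of
modulus one, the characteristic polynomial is the real function
$V(\theta)=\prod_{j}2\sin\frac12(\theta_j-\theta)$. Put
\begin{equation}\label{eq:S}
S_N=-2\,\frac{V'(0)}{V(0)}=\sum_{j=1}^N\cot\frac{\theta_j}2 .
\end{equation}
Given $\tau\in\C$ with $\Re\tau>-\frac12$, we multiply the density by
\begin{equation}\label{eq:tilt}
\prod_{j=1}^N(1-\rme^{\rmi\theta_j})^{\tau}(1-\rme^{-\rmi\theta_j})^{\bar\tau}
\end{equation}
and normalise again. (Powers and logarithms take their principal values.)
The variable $S_N$ will always be taken under this new measure. For real
$\tau$ the weight \eqref{eq:tilt} is $|V(0)|^{2\tau}$, so that, with angle
brackets for the unweighted average,
\begin{equation}
\big\langle |V(0)|^{2\tau-2h}|V'(0)|^{2h}\big\rangle
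=2^{-2h}\big\langle|V(0)|^{2\tau}\big\rangle\;\E|S_N|^{2h}.
\end{equation}
The points $x_j=\cot(\theta_j/2)$, of which $S_N$ is the sum, form the
Hua--Pickrell ensemble. Their density is proportional to
\begin{equation}\label{eq:HP}
\prod_{j<k}|x_j-x_k|^\beta\prod_{j=1}^N(1+\rmi x_j)^{-a}(1-\rmi x_j)^{-\bar a},
\qquad a=\tau+1+\tfrac\beta2(N-1).
\end{equation}

Li and Valk\'o \cite{livalko} proved, for all $\beta$ and $\tau$ as above,
that $V(z/N)/V(0)$ converges in law, locally uniformly in $z$, to a random
entire function $\zeta_{\beta,\tau}$, the Hua--Pickrell stochastic zeta
function. Hence
\begin{equation}\label{eq:limit}
S_N/N\longrightarrow X_\beta(\tau)=-2\zeta_{\beta,\tau}'(0)
\qquad\text{in law.}
\end{equation}
For $\beta=2$ the limit goes back to Borodin and Olshanski \cite{bo}. Its
moments give the leading coefficients of the joint moments \cite{akw,ags}.

When $\tau=0$ the limit has the Cauchy distribution, an instance of a general
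phenomenon \cite{aw,nn}. When $\tau$ is a positive integer there are explicit
formulae for the characteristic functions, due to Winn \cite{winn} and to
Assiotis, Bedert, Gunes and Soor \cite{abgs} for $\beta=2$, and to Forrester
\cite{forrester} for general $\beta$. For $\beta=2$ the characteristic
functions are also connected with Painlev\'e equations \cite{basor,abgs},
most recently in the work of Bothner and Wei \cite{bw}.

For $N=1$ and real $\tau$, the density \eqref{eq:HP} is that of Student's
distribution, up to scale. Whether this distribution is infinitely divisible
was a well-known problem, solved by Grosswald \cite{grosswald}. Our aim is to
answer the same question for every $N$, and for the limit \eqref{eq:limit}.
We have not seen it stated as a conjecture in print, and to our knowledge
even the unimodality of these laws has not been established in general. The
answer is not evident from \eqref{eq:S}, whose terms are strongly dependent.
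Other basic laws of random matrix theory, such as that of Tracy and Widom,
are not infinitely divisible \cite{dm}.

\section{Main results}\label{sec:main}

We begin with the classes of distributions that will appear; see
\cite{bondesson,sato} for the background.

A random variable $Y$ is \emph{self-decomposable} if, for every
$0<\lambda<1$, it has the law of $\lambda Y+Y_\lambda$ for some $Y_\lambda$
independent of $Y$. Such a variable is infinitely divisible, and it is
unimodal by a theorem of Yamazato \cite{yamazato}. Following Thorin
\cite{thorin}, $Y$ is an \emph{extended generalised gamma convolution} (EGGC)
if
\begin{equation}\label{eq:eggc}
\E\,\rme^{\rmi uY}=\exp\left(-\rmi bu-\frac{cu^2}2
-\int_{\R\setminus\{0\}}\Big[\log\Big(1-\frac{\rmi u}t\Big)
+\frac{\rmi ut}{1+t^2}\Big]\,\mu(\rmd t)\right),
\end{equation}
where $b\in\R$, $c\geq0$ and $\mu$ is a positive measure with
\begin{equation}\label{eq:mu}
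\int\frac{\log(2+1/|t|)}{1+t^2}\,\mu(\rmd t)<\infty .
\end{equation}
The L\'evy measure of \eqref{eq:eggc} has density
$|x|^{-1}\int_{tx>0}\rme^{-tx}\mu(\rmd t)$. The integral here decreases with
$|x|$ on each half-line, so every EGGC is self-decomposable
\cite[\S15]{sato}. A non-negative variable $A$ is a \emph{generalised gamma
convolution} (GGC) if
\begin{equation}\label{eq:ggc}
\E\,\rme^{-sA}=\exp\left(-\delta s-\int_{(0,\infty)}\log(1+s/t)\,\mu(\rmd t)\right)
\end{equation}
for some $\delta\geq0$ and some positive measure $\mu$. These are the limits
in law of sums of independent gamma variables with arbitrary shapes and
scales.

A smooth density is \emph{bell-shaped} if it vanishes at infinity and its
$n$th derivative changes sign exactly $n$ times, for every $n$. Kwa\'snicki
\cite{kwasnicki} proved that a smooth density of an EGGC is bell-shaped.

In our notation, Grosswald's theorem, as sharpened by Halgreen
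\cite{halgreen}, reads as follows.

\begin{theorem}[Grosswald, Halgreen]
For real $\tau>-\frac12$, the variable $S_1$ is an EGGC.
\end{theorem}

Write $\HH=\{z\in\C:\Re z>0\}$. Our main result is this.

\begin{theorem}\label{thm:main}
Let $\beta>0$ and $\Re\tau>-\frac12$. Let $Y$ be $S_N$, for any $N\geq1$, or
$X_\beta(\tau)$.
\begin{enumerate}
\item[(i)] The function $\phi(u)=\E\,\rme^{\rmi uY}$, $u>0$, has a holomorphic
extension to $\HH$ with no zeros, and $\Re(\phi'/\phi)\leq0$ there.
\item[(ii)] $Y$ is an EGGC. In particular it is infinitely divisible,
self-decomposable and unimodal.
\item[(iii)] If $\tau$ is real, then $Y$ has a smooth bell-shaped density. It
has the law of $\sqrt A\,G$, where $A$ is a GGC and $G$ is an independent
standard Gaussian.
\end{enumerate}
\end{theorem}

The same method applies to the Laguerre $\beta$-ensemble, whose density on
$(0,\infty)^N$ is proportional to
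\begin{equation}\label{eq:laguerre}
\prod_{j<k}|\lambda_j-\lambda_k|^\beta\prod_{j=1}^N\lambda_j^{a-1}\rme^{-\lambda_j},
\qquad a>0 .
\end{equation}

\begin{theorem}\label{thm:delay}
For all $N\geq1$, $\beta>0$ and $a>0$, the sum $\sum_j1/\lambda_j$ is a GGC.
\end{theorem}

For $a=1+\beta N/2$ this sum is a multiple of the Wigner time delay of a
chaotic cavity with $N$ open channels \cite{bfb}. The law of the time delay is
therefore infinitely divisible and unimodal for any number of channels.

In section \ref{sec:rep} we express $S_N$ through a recursion in independent
variables. The recursion multiplies only one coordinate of a random vector by
an independent factor, so product theorems for a single variable, such as
Bondesson's \cite{bondesson2}, do not apply to it. We work instead with a
version of property (i) in several variables. The central step, in section
\ref{sec:int}, is that this property survives when one variable is integrated
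out. Section \ref{sec:ops} turns that fact into rules for random vectors, the
two theorems are proved in section \ref{sec:proofs}, and section
\ref{sec:two} gives some consequences for $\beta=2$.

\section{A representation by independent variables}\label{sec:rep}

\subsection{Notation}

We write $\Gamma_a$ for a variable with density $x^{a-1}\rme^{-x}/\Gamma(a)$
on $(0,\infty)$. For $a,b>0$, the \emph{beta prime} law with parameters
$(a,b)$ has density
\begin{equation}
\frac{p^{a-1}(1+p)^{-a-b}}{B(a,b)},\qquad p>0 .
\end{equation}
It is the law of a quotient $\Gamma_a/\Gamma_b$ of independent variables. For
$\Re a>\frac12$, the \emph{Pearson} law with parameter $a$ has density
proportional to $(1+\rmi t)^{-a}(1-\rmi t)^{-\bar a}$ on $\R$. Finally, set
\begin{equation}
b_k=\tfrac\beta2(N-k-1),\qquad 0\leq k\leq N-1 .
\end{equation}

\subsection{A recursion for $S_N$}

The ingredients of the next proposition are known. The variables $\gamma_k$
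in its proof are, up to conjugation, the deformed Verblunsky coefficients of
Bourgade, Nikeghbali and Rouault \cite{bnr}, and their splitting into beta
prime and Pearson variables is used in \cite{livalko}. We give the derivation
in the form that we need.

\begin{proposition}\label{prop:rep}
Let $P_0,\dots,P_{N-2},T_0,\dots,T_{N-1}$ be independent, where $P_k$ is beta
prime with parameters $(b_k,\,b_k+1+2\Re\tau)$ and $T_k$ is Pearson with
parameter $b_k+1+\tau$. Put $P_{N-1}=0$, and define
\begin{align}
D_0&=1,& D_{k+1}&=1+P_kD_k,\label{eq:D}\\
U_{N-1}&=T_{N-1},& U_k&=T_k+P_k(T_k+U_{k+1}),\label{eq:U}
\end{align}
for $0\leq k\leq N-2$. Then $S_N$ has the law of
\begin{equation}\label{eq:rep}
\sum_{k=0}^{N-1}D_k(1+P_k)T_k=\sum_{k=0}^{N-1}U_k .
\end{equation}
\end{proposition}

\begin{proof}
Both sides of \eqref{eq:rep} equal
$\sum_{j\leq k}P_j\cdots P_{k-1}(1+P_k)T_k$, an empty product being $1$.

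We use the following theorem of Killip and Nenciu \cite{kn}. Let
$\alpha_0,\dots,\alpha_{N-1}$ be independent, where $\alpha_{N-1}$ is uniform
on the unit circle and the other $\alpha_k$ have densities proportional to
$(1-|z|^2)^{b_k-1}$ on the unit disc. Let $\Phi_0=\Phi_0^*=1$ and
\[
\Phi_{k+1}=z\Phi_k-\bar\alpha_k\Phi_k^*,\qquad
\Phi_{k+1}^*=\Phi_k^*-\alpha_kz\Phi_k .
\]
Then the zeros $\rme^{\rmi\theta_j}$ of $\Phi_N$ form a circular
$\beta$-ensemble.

For $k\leq N-1$ the function $B_k=z\Phi_k/\Phi_k^*$ is a finite Blaschke
product, and
\begin{equation}\label{eq:blaschke}
B_{k+1}=z\,\frac{B_k-\bar\alpha_k}{1-\alpha_kB_k},\qquad
\prod_{j=1}^N(1-z\rme^{-\rmi\theta_j})=\Phi_N^*(z)
=\prod_{k=0}^{N-1}\big(1-\alpha_kB_k(z)\big).
\end{equation}
Put $\gamma_k=\alpha_kB_k(1)$. The number $B_k(1)$ has modulus one and depends
only on $\alpha_0,\dots,\alpha_{k-1}$. By rotation invariance, the $\gamma_k$
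therefore have the same joint law as the $\alpha_k$. Define real numbers
$P_k\geq0$ and $T_k$ by
\begin{equation}\label{eq:cayley}
w_k=\frac{1+\gamma_k}{1-\gamma_k}=P_k-\rmi(1+P_k)T_k ,
\end{equation}
and let $D_k=B_k'(1)/B_k(1)$. The logarithmic derivative at $z=1$ of the first
identity in \eqref{eq:blaschke} gives
\[
D_{k+1}=1+D_k\Big(\frac1{1-\bar\gamma_k}+\frac{\gamma_k}{1-\gamma_k}\Big)=1+P_kD_k .
\]
That of the second gives
\[
\sum_j\frac1{\rme^{\rmi\theta_j}-1}=\sum_kD_k\,\frac{\gamma_k}{1-\gamma_k}
=\frac12\sum_kD_k(w_k-1).
\]
On taking imaginary parts we find $S_N=\sum_kD_k(1+P_k)T_k$.

It remains to insert the weight \eqref{eq:tilt}. For $|z|<1$ all factors in
the two products in \eqref{eq:blaschke} have positive real part, and they
equal $1$ at $z=0$. The two sums of principal logarithms therefore agree.
Letting $z\to1$, we see that \eqref{eq:tilt} is almost surely equal to
$\prod_k(1-\bar\gamma_k)^\tau(1-\gamma_k)^{\bar\tau}$. So the $\gamma_k$ are
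still independent under the weighted measure. Dropping the index, we have
\[
1-\gamma=\frac2{(1+P)(1-\rmi T)},\qquad
1-|\gamma|^2=\frac{4P}{(1+P)^2(1+T^2)},
\]
and the area element in $\gamma$ is $4(1+P)^{-3}(1+T^2)^{-2}\,\rmd P\,\rmd T$.
For $k\leq N-2$ the density of $(P_k,T_k)$ is thus proportional to
\[
P^{b_k-1}(1+P)^{-2b_k-1-2\Re\tau}\,
(1+\rmi T)^{-b_k-1-\tau}(1-\rmi T)^{-b_k-1-\bar\tau}.
\]
For $k=N-1$ we have $P=0$, and $T$ is Cauchy before the weight is applied. It
is therefore Pearson with parameter $1+\tau$ afterwards.
\end{proof}

\section{Integrating out a variable}\label{sec:int}

Let $\cP$ be the set of holomorphic functions on $\HH$ with non-negative real
part. Let $\cT_d$ be the set of holomorphic functions $g$ on $\HH^d$ that have
no zeros and satisfy
\begin{equation}\label{eq:class}
\Re\frac{\partial_jg}{g}\leq0,\qquad j=1,\dots,d .
\end{equation}
Condition \eqref{eq:class} says that $|g|$ does not increase when a variable
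is moved horizontally to the right. A function on $(0,\infty)^d$ will be said
to belong to $\cT_d$ if it has an extension in $\cT_d$; the extension is then
unique.

The class $\cT_d$ is closed under products. If $g\in\cT_n$ and
$\ell_1,\dots,\ell_n$ are non-zero linear forms in $d$ variables with
non-negative coefficients, then $g(\ell_1,\dots,\ell_n)\in\cT_d$. Also
$z^{-c}\in\cT_1$ for $c\geq0$. The class is not closed under sums.
Nevertheless it has the following property, reminiscent of Pr\'ekopa's theorem
on marginals of log-concave functions.

\begin{proposition}\label{prop:marginal}
Let $g\in\cT_{d+1}$, and suppose that $\int_0^\infty|g(y,u)|\,\rmd y<\infty$
for each $u\in(0,\infty)^d$. Then the function
\[
u\longmapsto\int_0^\infty g(y,u)\,\rmd y
\]
on $(0,\infty)^d$ either vanishes identically or belongs to $\cT_d$.
\end{proposition}

The proof needs three lemmas and two standard facts about $\cP$. First, if
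$m\in\cP$ and $z,w\in\HH$ have the same imaginary part, then the Schwarz--Pick
lemma gives
\begin{equation}\label{eq:pick}
|m(w)|\leq|m(z)|\max\Big(\frac{\Re w}{\Re z},\frac{\Re z}{\Re w}\Big).
\end{equation}
Second, each $m\in\cP$ has a Nevanlinna representation
\begin{equation}\label{eq:nev}
m(z)=\rmi b+cz+\int_\R\Big(\frac1{z+\rmi t}+\frac{\rmi t}{1+t^2}\Big)\mu(\rmd t),
\end{equation}
with $b\in\R$, $c\geq0$, $\mu\geq0$ and $\int(1+t^2)^{-1}\mu(\rmd t)<\infty$.
It follows that
\begin{equation}\label{eq:atom}
\lim_{x\downarrow0}xm(x)=\mu(\{0\})\geq0
\qquad\text{and}\qquad m(z)-\frac{\mu(\{0\})}z\in\cP .
\end{equation}

\subsection{Averages along horizontal rays}

The first lemma is a half-plane form of Jack's lemma \cite{jack}. The second is
a half-plane relative of a lemma of Libera \cite{libera}, and its proof follows
the method of differential subordinations \cite{mm}.

\begin{lemma}\label{lem:contact}
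Let $f$ be holomorphic on a half-plane $\Re z>x$, and suppose that $f$ has a
finite limit with positive real part as $z\to\infty$ in this half-plane. If
$\Re f\leq0$ somewhere, then there is a point $z_0$ of the half-plane at which
$f(z_0)\in\rmi\R$ and $f'(z_0)\in[0,\infty)$.
\end{lemma}

\begin{proof}
Suppose that $\Re f(z_1)\leq0$. The set
$\{z:\Re z\geq\Re z_1,\ \Re f(z)\leq0\}$ is compact. Let $z_0$ be a point of it
with largest real part. Then $\Re f\geq0$ on $\Re z\geq\Re z_0$, with equality
at $z_0$. So at $z_0$ the vertical derivative of $\Re f$ is zero and the
horizontal derivative is non-negative. These derivatives are $-\Im f'(z_0)$ and
$\Re f'(z_0)$.
\end{proof}

\begin{lemma}\label{lem:average}
Let $h,m\in\cP$, with $\Re h\geq\varepsilon>0$. For $z\in\HH$ put
$E(z,s)=\exp\big(-\int_0^sh(z+t)\,\rmd t\big)$ and
\[
R(z)=\int_0^\infty E(z,s)\,\rmd s,\qquad
J(z)=\int_0^\infty m(z+s)E(z,s)\,\rmd s .
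\]
Then $R$ has no zeros in $\HH$, and $J/R\in\cP$.
\end{lemma}

\begin{proof}
We have $|E(z,s)|\leq\rme^{-\varepsilon s}$. By \eqref{eq:pick}, both integrals
converge locally uniformly. Since $\partial_zE=h(z)E+\partial_sE$, we obtain
\begin{equation}\label{eq:odes}
R'=hR-1,\qquad J'=hJ-m .
\end{equation}

Assume first that $h$ and $m$ extend continuously to
$\overline\HH\cup\{\infty\}$, and that $\Re m$ has a positive lower bound. By
dominated convergence, $R(z)\to1/h(\infty)$ and $J(z)\to m(\infty)/h(\infty)$
as $z\to\infty$ in $\HH$.

If $\Re R\leq0$ somewhere, take $z_0$ from lemma \ref{lem:contact}. Then
$h(z_0)R(z_0)=1+R'(z_0)$ is a positive number, while $R(z_0)$ is purely
imaginary. This forces $h(z_0)$ to be purely imaginary, which is false. Hence
$\Re R>0$ on $\HH$.

The function $M=J/R$ is thus holomorphic, and it tends to $m(\infty)$ at
infinity. By \eqref{eq:odes},
\[
m=M-RM' .
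\]
If $\Re M\leq0$ somewhere, lemma \ref{lem:contact} gives a point at which
$\Re m=-M'\Re R\leq0$. This is again false, and so $\Re M>0$.

In general, let $\psi_n(z)=(nz+1)/(z+n)$ for $n\geq2$. This map sends
$\overline\HH\cup\{\infty\}$ onto a compact disc in $\HH$, and
$\psi_n(z)\to z$. The case already treated applies to $h_n=h\circ\psi_n$ and
$m_n=m\circ\psi_n+1/n$. The corresponding functions $R_n$ and $J_n$ converge
pointwise to $R$ and $J$, by dominated convergence and \eqref{eq:pick}.
Therefore $\Re R\geq0$. If $R$ had a zero, it would vanish identically by the
open mapping theorem, contrary to \eqref{eq:odes}. Finally
$\Re(J/R)=\lim\Re(J_n/R_n)\geq0$.
\end{proof}

\subsection{Limits, and the proof of proposition \ref{prop:marginal}}

\begin{lemma}\label{lem:closed}
Suppose that functions $g_n\in\cT_d$ converge locally uniformly on
$(0,\infty)^d$ to a function $g$ which is not identically zero. Then
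$g\in\cT_d$.
\end{lemma}

\begin{proof}
Choose $u_0\in(0,\infty)^d$ with $g(u_0)\neq0$. Write
$g_n=g_n(u_0)\rme^{-f_n}$, with $f_n$ holomorphic on $\HH^d$ and $f_n(u_0)=0$.
Then $\Re\partial_jf_n\geq0$, and the $f_n$ converge on a small real ball about
$u_0$. Recall that a family of holomorphic functions with non-negative real
part is locally bounded as soon as it is bounded at one point.

Suppose that $c_n=|\partial_jf_n(u_0)|\to\infty$ along a subsequence. Along a
further subsequence, $\partial_jf_n/c_n$ converges locally uniformly to a
function $F$ with $|F(u_0)|=1$. But if $e_j$ is the $j$th coordinate vector,
then for all small real $s$
\[
\int_0^sF(u_0+te_j)\,\rmd t=\lim\frac{f_n(u_0+se_j)}{c_n}=0,
\]
which gives $F(u_0)=0$. So the gradients of the $f_n$ are bounded at $u_0$, and
hence locally bounded on $\HH^d$. A subsequence of $f_n$ then converges locally
uniformly on $\HH^d$ to some $f$, and $g(u_0)\rme^{-f}$ is the required
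extension of $g$.
\end{proof}

\begin{proof}[Proof of proposition \ref{prop:marginal}]
For $\varepsilon>0$ and $z\in\HH^d$ let
\[
I_\varepsilon(z)=\int_\varepsilon^\infty\rme^{-\varepsilon y}g(y,z)\,\rmd y .
\]
Since $|g(y,z)|\leq|g(\varepsilon,z)|$ for $y\geq\varepsilon$, the integral
converges locally uniformly. It is holomorphic in $z$ and may be differentiated
under the integral sign. Fix $z$ and $j$, and apply lemma \ref{lem:average} to
\[
h(y)=\varepsilon-\frac{\partial_yg}{g}(y,z),\qquad
m(y)=-\frac{\partial_{z_j}g}{g}(y,z).
\]
We have
\[
I_\varepsilon(z)=\rme^{-\varepsilon^2}g(\varepsilon,z)R(\varepsilon),\qquad
-\partial_jI_\varepsilon(z)=\rme^{-\varepsilon^2}g(\varepsilon,z)J(\varepsilon).
\]
It follows that $I_\varepsilon\in\cT_d$.

If $u,v\in(0,\infty)^d$ and $u\geq v$ in each coordinate, then
$|g(y,u)|\leq|g(y,v)|$. So $I_\varepsilon(u)$ converges to
$\int_0^\infty g(y,u)\,\rmd y$ locally uniformly on $(0,\infty)^d$ as
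$\varepsilon\downarrow0$. Lemma \ref{lem:closed} completes the proof.
\end{proof}

\section{Some operations on random vectors}\label{sec:ops}

Call a random vector $Y$ in $\R^d$ \emph{admissible} if its characteristic
function, restricted to $(0,\infty)^d$, belongs to $\cT_d$. Constant vectors are
admissible. So is every Pearson variable, as we verify in appendix
\ref{app:pearson}.

\begin{lemma}\label{lem:ops}
Limits in law of admissible vectors are admissible. If $Y$ and $Y'$ are
independent and admissible, so is $(Y,Y')$. If $Y$ is admissible and $L$ is a
matrix with non-negative entries, then $LY$ is admissible.
\end{lemma}

\begin{proof}
Under convergence in law, characteristic functions converge locally uniformly,
and the limit is non-zero near the origin. So the first statement follows from
lemma \ref{lem:closed}. The second is closure under products. The third is the
substitution rule for $\cT_d$ when all entries of $L$ are positive, and it
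follows in general by taking a limit.
\end{proof}

The next operation is the one for which proposition \ref{prop:marginal} is
needed. The coordinates of $Y$ are not assumed to be independent.

\begin{proposition}\label{prop:multiply}
Let $Y=(Y_1,\dots,Y_d)$ be admissible, and let $P$ be independent of $Y$.
Suppose that $P$ is beta prime, or has the law of $\Gamma_a$ or of
$1/\Gamma_b$. Then $(PY_1,Y_2,\dots,Y_d)$ is admissible.
\end{proposition}

\begin{proof}
If $P$ is beta prime with parameters $(a,b)$, then $bP\to\Gamma_a$ in law as
$b\to\infty$, and $P/a\to1/\Gamma_b$ in law as $a\to\infty$. By lemma
\ref{lem:ops} it is enough to treat the beta prime case.

Let $g$ and $\tilde g$ be the characteristic functions of the old and the new
vector, and write their argument as $(u,v)\in(0,\infty)\times(0,\infty)^{d-1}$.
The substitution $x=pu$ gives
\begin{equation}\label{eq:K}
\tilde g(u,v)=\E\,g(Pu,v)=\frac{u^bK(u,v)}{B(a,b)},\qquad
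K(u,v)=\int_0^\infty\frac{g(x,v)\,x^{a-1}}{(u+x)^{a+b}}\,\rmd x .
\end{equation}

We show first that $K\in\cT_d$. Choose an integer $n\geq a$. By Dirichlet's
integral, $K$ is a positive multiple of
\[
\int_{(0,\infty)^n}\frac{g(y_1+\dots+y_n,v)}{(u+y_1+\dots+y_n)^{a+b}}
\prod_{i=1}^ny_i^{a/n-1}\,\rmd y_1\cdots\rmd y_n .
\]
As $a/n-1\leq0$, the integrand belongs to $\cT_{n+d}$. At positive arguments we
have $|g|\leq1$, so the integral over any subset of the $y_i$ converges
absolutely. None of these partial integrals vanishes identically, because
$\tilde g$ does not. Thus $n$ applications of proposition \ref{prop:marginal}
give $K\in\cT_d$.

The factor $u^b$ in \eqref{eq:K} affects only the condition \eqref{eq:class}
for $j=1$. Put $q=-\partial_uK/K$. For each $v\in\HH^{d-1}$ we have
$q(\cdot,v)\in\cP$. By \eqref{eq:atom}, the limit
\[
\kappa(v)=\lim_{u\downarrow0}u\,q(u,v)
\]
exists and is real, and $q(u,v)-\kappa(v)/u$ has non-negative real part for
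$u\in\HH$. By \eqref{eq:pick}, $|uq(u,v)|\leq|q(1,v)|$ for $0<u\leq1$. So
$\kappa$ is a locally bounded limit of holomorphic functions of $v$. It is
therefore holomorphic and, being real, constant.

To find the constant, take $v$ positive and so small that $\tilde g(0,v)\neq0$.
Then \eqref{eq:K} gives $\log|K(u,v)|=-b\log u+O(1)$ as $u\downarrow0$, whereas
$u\,\partial_u\log|K(u,v)|\to-\kappa$. Hence $\kappa=b$. It follows that
$-\partial_u\tilde g/\tilde g=q-b/u$ has non-negative real part on $\HH^d$.
\end{proof}

\section{Infinite divisibility of the traces}\label{sec:proofs}

We can now prove the results of section \ref{sec:main}. Part (i) of theorem
\ref{thm:main} says that $Y$ is admissible. In dimension one an admissible
variable is an EGGC. This is the known description of Thorin's class by Pick
functions \cite[chapter 7]{bondesson}, and we include a proof in appendix
\ref{app:thorin}.

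\subsection{Finite $N$}

\begin{proof}[Proof of theorem \ref{thm:main} for $Y=S_N$]
In the notation of proposition \ref{prop:rep}, let $W_k=U_k+\dots+U_{N-1}$. We
show by downward induction that $(U_k,W_k)$ is admissible. For $k=N-1$ this
pair is $(T_{N-1},T_{N-1})$, which is admissible by lemmas \ref{lem:pearson}
and \ref{lem:ops}.

Suppose that $(U_{k+1},W_{k+1})$ is admissible. It is independent of $T_k$, so
lemma \ref{lem:ops} shows that $(T_k+U_{k+1},\,T_k,\,W_{k+1})$ is admissible.
This vector is independent of $P_k$. By proposition \ref{prop:multiply},
\[
\big(P_k(T_k+U_{k+1}),\;T_k,\;W_{k+1}\big)
\]
is admissible. The sum of its first two coordinates is $U_k$, and the sum of
all three is $W_k$. This completes the induction. Since $S_N$ has the law of
$W_0$, we have proved (i), and (ii) follows from lemma \ref{lem:thorin}.

Now let $\tau$ be real. Then $Y$ is symmetric, so $\phi$ is real and, having no
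zeros, positive. Taking moduli in \eqref{eq:eggc} gives
\begin{equation}\label{eq:sym}
\phi(u)=\exp\left(-\frac{cu^2}2-\frac12\int\log\Big(1+\frac{u^2}{t^2}\Big)\mu(\rmd t)\right).
\end{equation}
This has the form \eqref{eq:ggc} in the variable $s=u^2/2$. Hence $Y$ has the
law of $\sqrt A\,G$ with $A$ a GGC.

Finally, condition in \eqref{eq:rep} on all the variables except $T_0$, whose
coefficient is at least $1$. By lemma \ref{lem:pearson}, the modulus of the
characteristic function of $T_0$ is non-increasing on $(0,\infty)$ and decays
exponentially. So $|\phi(u)|\leq|\E\,\rme^{\rmi uT_0}|$, and $S_N$ has a smooth
density. It is bell-shaped by Kwa\'snicki's theorem.
\end{proof}

\subsection{The limit $N\to\infty$}

For the smoothness of the limiting density we need a bound that is uniform in
$N$.

\begin{lemma}\label{lem:decay}
Let $\tau>-\frac12$ be real and let $r$ be a positive integer. There are
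constants $C$ and $N_0$, depending only on $\beta$, $\tau$ and $r$, such that
$|\E\,\rme^{\rmi uS_N/N}|\leq Cu^{-2r}$ for all $u>0$ and $N\geq N_0$.
\end{lemma}

\begin{proof}
For real $\tau$ we may write $T_k=G_k/\sqrt{2Q_k}$, where $G_k$ is a standard
Gaussian, $Q_k$ has the law of $\Gamma_{b_k+\tau+1/2}$, and all the variables
$G_k,Q_k,P_k$ are independent. By \eqref{eq:rep},
\[
\E\,\rme^{\rmi uS_N/N}=\E\,\rme^{-u^2A_N/2},\qquad
A_N=\frac1{N^2}\sum_{k=0}^{N-1}\frac{D_k^2(1+P_k)^2}{2Q_k}.
\]
As $\rme^{-x}\leq r!\,x^{-r}$, it is enough to bound $\E A_N^{-r}$.

For $k\leq N/2$ and large $N$, the number $b_k$ is of order $N$. Hence
$\E Q_k^r=O(N^r)$ and
\[
\E P_k^{-2r}=\prod_{l=1}^{2r}\frac{b_k+2\tau+l}{b_k-l}=1+O(1/N).
\]
Now $D_k$ is the sum of the $k+1$ products $P_j\cdots P_{k-1}$ with
$0\leq j\leq k$. Each has a bounded moment of order $-2r$, so by convexity
$\E D_k^{-2r}=O((k+1)^{-2r})$. Keep only the terms of $A_N$ with
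$N/4\leq k\leq N/2$, and use convexity once more. This gives
\[
\E A_N^{-r}\leq O(N^r)\max_{N/4\leq k\leq N/2}\E D_k^{-2r}\;\E Q_k^r=O(1).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main} for $Y=X_\beta(\tau)$]
By \eqref{eq:limit} and lemma \ref{lem:ops}, the variable $Y$ is admissible.
This proves (i), and lemma \ref{lem:thorin} gives (ii). For real $\tau$ the
variable is symmetric, so \eqref{eq:sym} holds as before. By lemma
\ref{lem:decay} its characteristic function decays faster than any power. Its
density is therefore smooth, and hence bell-shaped.
\end{proof}

\subsection{The Laguerre ensemble}

\begin{proof}[Proof of theorem \ref{thm:delay}]
Let $\xi_1,\dots,\xi_N,\eta_1,\dots,\eta_{N-1}$ be independent, where $\xi_j$
has the law of $\Gamma_{a+\beta(N-j)/2}$ and $\eta_j$ that of
$\Gamma_{\beta(N-j)/2}$. Let $B$ be the lower bidiagonal matrix with
$B_{jj}=\sqrt{\xi_j}$ and $B_{j+1,j}=\sqrt{\eta_j}$. Dumitriu and Edelman
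\cite{de} proved that the eigenvalues of $BB^{\mathrm T}$ have the density
\eqref{eq:laguerre}. So $\sum_j1/\lambda_j$ has the law of the sum of the
squares of the entries of $B^{-1}$. For $i\geq j$,
\[
(B^{-1})_{ij}^2=\frac1{\xi_i}\prod_{l=j}^{i-1}\frac{\eta_l}{\xi_l}.
\]
The column sums $U_j=\sum_{i\geq j}(B^{-1})_{ij}^2$ therefore satisfy
\[
U_N=\frac1{\xi_N},\qquad U_j=\frac{1+\eta_jU_{j+1}}{\xi_j}.
\]

Put $W_j=U_j+\dots+U_N$. Proposition \ref{prop:multiply}, applied to the
constant $1$, shows that $U_N$ is admissible, and hence so is $(U_N,W_N)$. To
pass from $(U_{j+1},W_{j+1})$ to $(U_j,W_j)$, we multiply the first coordinate
by $\eta_j$, add $1$ to it, divide it by $\xi_j$, and add the result to the
second coordinate. Each step preserves admissibility. Thus $W_1$ is an EGGC.

An infinitely divisible law on $[0,\infty)$ has no Gaussian part and no
negative jumps; its L\'evy measure integrates $\min(1,x)$, and its drift is
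non-negative \cite[\S24]{sato}. So for $W_1$ the formula \eqref{eq:eggc}
reduces to \eqref{eq:ggc}.
\end{proof}

\section{Consequences for the unitary ensemble}\label{sec:two}

Let $\beta=2$. After elementary changes of variable, $u\phi'(u)/\phi(u)$ solves
the $\sigma$-form of Painlev\'e V when $Y=S_N$, and that of Painlev\'e III$'$
when $Y=X_2(\tau)$ \cite{basor,abgs,bw}. Theorem \ref{thm:main} shows that
these transcendents have no poles in the half-plane $\Re u>0$.

In the same way, the Laplace transform of the variable in theorem
\ref{thm:delay} is a constant multiple of the Hankel determinant
\[
\det\left(\int_0^\infty x^{a-1+i+j}\rme^{-x-s/x}\,\rmd x\right)_{i,j=0}^{N-1}
\]
studied by Chen and Its \cite{ci}. By \eqref{eq:ggc}, the continuation of this
determinant to $\C\setminus(-\infty,0]$ has no zeros.

When $\tau=k$ is a positive integer, Winn \cite[section 4]{winn} showed that
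for $u>0$
\begin{equation}\label{eq:winn}
\E\,\rme^{\rmi uS_N}=\rme^{-Nu}\,\frac{\mathcal W(-2u)}{\mathcal W(0)},
\end{equation}
where $\mathcal W$ is the Wronskian of the Laguerre polynomials
$L_N^{(k)},L_{N+1}^{(k)},\dots,L_{N+k-1}^{(k)}$.

\begin{corollary}
Let $\beta=2$ and let $\tau=k$ be a positive integer. Every zero of
$\mathcal W$ has positive real part. Moreover there is an EGGC $Z$, independent
of $S_N$, such that $(S_N+Z)/N$ has the standard Cauchy distribution.
\end{corollary}

\begin{proof}
Let $p(u)=\mathcal W(-2u)/\mathcal W(0)$. By theorem \ref{thm:main}, $p$ has no
zeros in $\HH$, and $\Re(p'/p)\leq N$ there. This inequality also excludes a
zero on the imaginary axis, since $\Re(p'/p)$ would be unbounded above just to
the right of it. That proves the first statement.

As the zeros of $p$ lie in the left half-plane, $p'/p\in\cP$, and so
$1/p\in\cT_1$. By lemma \ref{lem:thorin} there is an EGGC $Z$ with
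characteristic function $1/p(|u|)$. By \eqref{eq:winn}, the characteristic
function of $S_N+Z$ is $\rme^{-N|u|}$.
\end{proof}

For $k=1$ the infinite divisibility can be checked by hand. Let
$\ell_1,\dots,\ell_N>0$ be the zeros of $L_N^{(1)}$. Their reciprocals sum to
$N/2$, so \eqref{eq:winn} becomes
\[
\E\,\rme^{\rmi uS_N}=\prod_{j=1}^N\rme^{-2u/\ell_j}\Big(1+\frac{2u}{\ell_j}\Big).
\]
Thus $S_N$ has the law of $\sum_j2Z_j/\ell_j$, where the $Z_j$ are independent
with the Student density $\frac2\pi(1+t^2)^{-2}$.

\appendix

\section{Pearson variables}\label{app:pearson}

For real parameter the following lemma is the theorem of Grosswald and
Halgreen. We give a short proof that also covers complex parameters.

\begin{lemma}\label{lem:pearson}
A Pearson variable is admissible, and its characteristic function decays
exponentially.
\end{lemma}

\begin{proof}
Let $a$ be the parameter, $\rho$ the density and $\phi$ the characteristic
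function. Up to a constant, $(1+\rmi t)^{-a}$ is the Fourier transform of
$x^{a-1}\rme^{-x}\mathbf 1_{x>0}$. That function is square integrable, because
$\Re a>\frac12$. By Parseval's formula, for $u>0$,
\begin{equation}\label{eq:pearson}
\phi(u)=C\,\rme^{-u}u^{a-1}I(u),\qquad
I(u)=\int_0^\infty\Big(1+\frac xu\Big)^{a-1}x^{\bar a-1}\rme^{-2x}\,\rmd x,
\end{equation}
with $C\neq0$. This continues $\phi$ to $\HH$. As $u\to\infty$ in $\HH$,
dominated convergence gives $I(u)\to2^{-\bar a}\Gamma(\bar a)\neq0$ and
$I'(u)\to0$. So $\phi$ decays exponentially on the real axis, its zeros in
$\HH$ form a bounded set, and $q=-\phi'/\phi$ tends to $1$ at infinity.

The density satisfies $((1+t^2)\rho)'=2\big(\Im a-(\Re a-1)t\big)\rho$. Taking
Fourier transforms of tempered distributions, we get
$u(\phi-\phi'')=2\rmi(\Im a)\phi-2(\Re a-1)\phi'$ for $u>0$, and hence on
$\HH$. In terms of $q$ this reads
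\begin{equation}\label{eq:riccati}
u\,(1+q'-q^2)=2\rmi\Im a+2(\Re a-1)q .
\end{equation}
There is no point of $\HH$ at which $q\in\rmi\R$ and $q'\geq0$. At such a point
the left side of \eqref{eq:riccati} would have positive real part, and the
right side would be purely imaginary. By lemma \ref{lem:contact}, $\Re q>0$ on
every half-plane $\Re u>x$, with $x\geq0$, that is free of zeros of $\phi$.

If $\phi$ had zeros in $\HH$, there would be one, say $u_0$, with largest real
part. Then $\Re q>0$ on $\Re u>\Re u_0$. But $\Re q(u_0+\delta)\to-\infty$ as
$\delta\downarrow0$. So $\phi$ has no zeros in $\HH$, and $\Re q>0$ throughout.
\end{proof}

\section{From the half-plane to Thorin's formula}\label{app:thorin}

\begin{lemma}\label{lem:thorin}
Let $g\in\cT_1$, with $g(u)\to1$ as $u\downarrow0$. Then $g$ agrees on
$(0,\infty)$ with the characteristic function of an EGGC. In particular, every
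admissible real random variable is an EGGC.
\end{lemma}

\begin{proof}
Write $m=-g'/g$ in the form \eqref{eq:nev}. Integrating the real part over
$(0,1)$ gives
\[
-\log|g(1)|=\frac c2+\frac12\int_\R\log(1+t^{-2})\,\mu(\rmd t).
\]
The left side is finite. So $\mu(\{0\})=0$, and \eqref{eq:mu} holds. For fixed
$u>0$ we have
\[
\int_0^u\Big|\frac1{x+\rmi t}+\frac{\rmi t}{1+t^2}\Big|\,\rmd x
=\frac1{1+t^2}\int_0^u\Big|\frac{1+\rmi tx}{x+\rmi t}\Big|\,\rmd x
=O\Big(\frac{\log(2+1/|t|)}{1+t^2}\Big).
\]
We may therefore integrate \eqref{eq:nev} over $(0,u)$ by Fubini's theorem. The
result is that $g(u)$ equals the right side of \eqref{eq:eggc}. The last
statement follows because a characteristic function is determined by its values
for $u>0$.
\end{proof}

\end{document}
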